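\documentclass[nosumlimits,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{dsfont}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\allowdisplaybreaks

\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\ot}{\otimes}
\newcommand{\unit}{\mathds{I}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Br}{\mathsf{Br}}

\begin{document}
\title[Quantization of pre-Cartier categories and bialgebras]{The quantization problem for pre-Cartier categories and bialgebras}
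\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, in characteristic zero, the quantization problem for pre-Cartier quasitriangular bialgebras posed by Ardizzoni, Bottegoni, Sciandra and Weber. For any quasitriangular bialgebra $(H,\Rr)$, the quasitriangular structures on $H[[\hbar]]$ which deform $\Rr$ are exactly the elements $\Rr\exp(x)$, where $x$ is a power series of infinitesimal $\Rr$-matrices without constant term such that $[x_{12},x_{23}]=0$. Hence an infinitesimal $\Rr$-matrix $\chi$ can be quantized if and only if $[\chi_{12},\chi_{23}]=0$. This equation is shown to hold automatically for finite-dimensional bialgebras and for braided finite tensor categories. In both cases, over an algebraically closed field, the scheme of braidings is a finite disjoint union of affine spaces. If the associativity constraint may be deformed as well, we prove that every pre-Cartier category has a quantization, which removes the hypotheses from a theorem of Esposito, Rivezzi, Schnitzer and Weber. Examples show that the commutator criterion fails in positive characteristic and for infinite-dimensional coquasitriangular Hopf algebras.
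\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A first-order deformation of an algebraic structure need not extend to a formal one. For braidings, the basic positive result is due to Drinfel'd \cite{Dr} and Cartier \cite{Ca}: an infinitesimal braiding of a symmetric category which commutes with the symmetry can always be integrated, provided the associativity constraint is deformed too. Ardizzoni, Bottegoni, Sciandra and Weber \cite{ABSW} dropped both symmetry assumptions and called the resulting structures pre-Cartier categories. They proved that infinitesimal braidings on the modules over a quasitriangular bialgebra $(H,\Rr)$ correspond bijectively to certain elements $\chi\in H\ot H$, the infinitesimal $\Rr$-matrices \cite[Theorem 2.6]{ABSW}. Every quasitriangular structure
\begin{equation}\label{eq:Rtilde}
\tilde\Rr=\Rr\,(1\ot1+\hbar\chi+\mathcal O(\hbar^2))
\end{equation}
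on the trivial topological bialgebra $H[[\hbar]]$ produces such a $\chi$. They asked whether every $\chi$ arises in this way, and whether a cohomology class controls the possible $\tilde\Rr$ \cite[Questions 2.10 and 2.11]{ABSW}.

Quantizations were found for Sweedler's Hopf algebra in \cite{ABSW}, and for two families of pointed Hopf algebras, including the $E(n)$, by Bottegoni, Renda and Sciandra \cite{BRS}. Faitg, Gainutdinov and Schweigert \cite{FGS} studied the space of infinitesimal braidings as a tangent space and identified it with a direct summand of a second Davydov--Yetter cohomology group. The strongest existence results known to us are those of Esposito, Rivezzi, Schnitzer and Weber \cite{ERSW}. They quantize an infinitesimal braiding $t$ by an exponential braiding in two cases: when $t$ commutes with the braiding, using a Drinfel'd associator, and when $[t_{12},t_{23}]=0$, keeping the associativity constraint. They leave the general case open, and expect the exponential ansatz to be too restrictive for it.

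Our main result, Theorem~\ref{thm:main}, extends the first-order classification of \cite{ABSW} to all orders. Let $(H,\Rr)$ be any quasitriangular bialgebra in characteristic zero and let $V$ be its space of infinitesimal $\Rr$-matrices. Then $x\mapsto\Rr\exp(x)$ is a bijection
\[
\bigl\{x\in\hbar V[[\hbar]]\ \big|\ [x_{12},x_{23}]=0\bigr\}\longrightarrow
\bigl\{\text{quasitriangular structures on $H[[\hbar]]$ deforming $\Rr$}\bigr\}.
\]
So the sufficient condition $[\chi_{12},\chi_{23}]=0$ of \cite{ERSW} is also necessary for \eqref{eq:Rtilde} to exist, and all quantizations are classified. For finite-dimensional bialgebras and braided finite tensor categories we prove that the quadratic equation always holds (Theorem~\ref{thm:finite}). In these cases, over an algebraically closed field, the exponential map identifies $V$ with an entire connected component of the scheme of braidings (Theorem~\ref{thm:scheme}). We also settle the case left open in \cite{ERSW}: with a Drinfel'd associator, the exponential braiding quantizes every pre-Cartier category (Theorem~\ref{thm:assoc}).

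The difficulty in the main theorem is that, when $\Rr$ is not triangular, the coefficient of $\hbar^2$ in \eqref{eq:Rtilde} could compensate a non-zero commutator $[\chi_{12},\chi_{23}]$. For $\Rr$-forms this really happens (Proposition~\ref{prop:dual}). For $\Rr$-matrices we exclude it in two steps. First, such a commutator has its first leg in a finite-dimensional subalgebra, which is the minimal quasitriangular Hopf algebra of Radford \cite{Ra}. Second, this forces it to vanish. The second step is suggested by Deligne's theorem \cite{De} and by the fact that the primitive elements of a finite-dimensional cocommutative Hopf superalgebra are odd, so that no non-zero tensor of degree three in them is even. The proof itself needs only Schur--Weyl duality.

Here is the plan of the article. The rest of this section fixes a calculus for natural endomorphisms of tensor products. Section~\ref{sec:assoc} quantizes arbitrary pre-Cartier categories. Section~\ref{sec:main} keeps the associativity constraint fixed and proves the main theorem; it is independent of Section~\ref{sec:assoc}. Section~\ref{sec:finite} treats the finite case, and Section~\ref{sec:dual} gives the counterexample for $\Rr$-forms.

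\subsection{Preliminaries and notations}
Except in Example~\ref{ex:charp}, $\Bbbk$ is a field of characteristic zero. Throughout, $(\Mm,\ot,\unit,\sigma)$ is a $\Bbbk$-linear braided monoidal category with bilinear tensor product, which is essentially small or the category of modules over an algebra. By coherence we compute as if it were strict. We write $\Sym_n$ for the symmetric group and $s_k$ for the transposition $(k,k+1)$.

Let $E_n$ be the algebra of natural endomorphisms of the functor $(X_1,\dots,X_n)\mapsto X_1\ot\cdots\ot X_n$. Tensoring with an identity morphism turns $f\in E_n$ into elements $1\ot f$ and $f\ot1$ of $E_{n+1}$. For $f\in E_2$, the element $f_{i,i+1}\in E_n$ is $f$ acting on the factors $i$ and $i+1$. We use two families of algebra maps:
\begin{itemize}
\item $\partial_i\colon E_n\to E_{n+1}$ evaluates the $i$-th argument at $X_i\ot X_{i+1}$;
\item $c_i\colon E_n\to E_n$ is the automorphism with
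\[
c_i(f)_{X_1,\dots,X_n}=\sigma_i^{-1}\circ f_{X_1,\dots,X_{i+1},X_i,\dots,X_n}\circ\sigma_i,
\]
where $\sigma_i$ is the braiding of the factors $i$ and $i+1$.
\end{itemize}
The $c_i$ satisfy the braid relations. For $f,h\in E_2$, naturality of $f$, $\sigma$ and $h$ gives, respectively,
\begin{gather}
c_1\partial_1f=\partial_1f,\qquad c_2\partial_2f=\partial_2f,\label{eq:nat1}\\
c_1c_2(f_{12})=f_{23},\qquad c_2c_1(f_{23})=f_{12},\label{eq:nat2}\\
[f_{12},\partial_1h]=0,\qquad [f_{23},\partial_2h]=0.\label{eq:nat3}
\end{gather}

A \textbf{quasitriangular structure} on a bialgebra $H$ is an invertible $\Rr\in H\ot H$ with $\Delta^\op(\cdot)\Rr=\Rr\Delta(\cdot)$ and
\begin{equation}\label{eq:qt}
(\Id\ot\Delta)(\Rr)=\Rr_{13}\Rr_{12},\qquad(\Delta\ot\Id)(\Rr)=\Rr_{13}\Rr_{23}.
\end{equation}
It satisfies $(\varepsilon\ot\Id)(\Rr)=1=(\Id\ot\varepsilon)(\Rr)$ and $\Rr_{12}\Rr_{13}\Rr_{23}=\Rr_{23}\Rr_{13}\Rr_{12}$, see \cite[Theorem VIII.2.4]{Ka}. The action of $\Rr$ followed by the flip $\tau$ is a braiding on the category ${}_H\Mm$ of left modules. For this category, evaluation at $1\ot\cdots\ot1$ identifies $E_n$ with the centralizer in $H^{\ot n}$ of the image of the iterated coproduct, as in the proof of \cite[Theorem 2.6]{ABSW}. Then $\partial_i$ applies $\Delta$ to the $i$-th leg, and $c_i$ applies the map $T\mapsto\Rr^{-1}T^\op\Rr$ to the legs $i$ and $i+1$.

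\subsection{Pre-Cartier categories}
In our notation the definition from \cite{ABSW} reads as follows.

\begin{definition}
An \textbf{infinitesimal braiding} is an element $t\in E_2$ such that
\begin{equation}\label{eq:inf}
\partial_2t=t_{12}+c_1(t_{23}),\qquad\partial_1t=t_{23}+c_2(t_{12}).
\end{equation}
One then calls $(\Mm,\sigma,t)$ \textbf{pre-Cartier}, and \textbf{Cartier} if moreover $c_1(t)=t$. We denote the vector space of infinitesimal braidings by $V$. For $\Mm={}_H\Mm$ its elements are the \textbf{infinitesimal $\Rr$-matrices}.
\end{definition}

For $t\in V$ and $1\le i<j\le n$ we set
\[
t_{[ij]}:=c_{j-1}\cdots c_{i+1}(t_{i,i+1})\in E_n,\qquad\qquad\beta(t):=[t_{12},t_{23}]\in E_3 .
\]
The square brackets distinguish $t_{[13]}=c_2(t_{12})$ from ordinary leg notation. The first identity in the proof of the next lemma is the categorical form of \cite[Theorem 2.21]{ABSW}, and the infinitesimal braid relations in ii) were obtained in \cite{ERSW}.

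\begin{lemma}\label{lem:legs}
Let $t\in V$.
\begin{enumerate}[i)]
\item If $i<j$ and $(i,j)\ne(k,k+1)$, then $c_k(t_{[ij]})=t_{[s_k(i)\,s_k(j)]}$.
\item The elements $t_{[ij]}$ and $t_{[kl]}$ commute if $i,j,k,l$ are distinct. For $i<j<k$, the sum $t_{[ij]}+t_{[ik]}+t_{[jk]}$ commutes with each of its summands.
\item $\beta(t)=[t_{[13]},t_{12}]=[t_{23},t_{[13]}]$ and $c_1\beta(t)=c_2\beta(t)=-\beta(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $c_1$ to the second equation of \eqref{eq:inf}. By \eqref{eq:nat1} and \eqref{eq:nat2} we get $\partial_1t=c_1(t_{23})+t_{23}$, whence $c_1(t_{23})=c_2(t_{12})=t_{[13]}$. Using \eqref{eq:nat2} again,
\begin{equation}\label{eq:swap}
c_1\text{ interchanges }t_{23}\text{ and }t_{[13]},\qquad c_2\text{ interchanges }t_{12}\text{ and }t_{[13]}.
\end{equation}

i) If $k<i-1$ or $k>j$, then $c_k$ commutes with $c_{i+1},\dots,c_{j-1}$ and fixes $t_{i,i+1}$. The case $k=j$ is the definition. If $k=i-1$, move $c_{i-1}$ past $c_{j-1}\cdots c_{i+1}$ and use $c_{i-1}(t_{i,i+1})=c_i(t_{i-1,i})$. If $i<k<j-1$, the braid relations give $c_k\,c_{j-1}\cdots c_{i+1}=c_{j-1}\cdots c_{i+1}\,c_{k+1}$, and $c_{k+1}$ fixes $t_{i,i+1}$.

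There remain $k=i$ and $k=j-1$, with $j>i+1$. The cases already treated give $t_{[ij]}=c_i(t_{[i+1,j]})=c_{j-1}(t_{[i,j-1]})$ and
\[
t_{[i+1,j]}=c_{j-1}\cdots c_{i+2}(t_{i+1,i+2}),\qquad t_{[i,j-1]}=c_i\cdots c_{j-3}(t_{j-2,j-1}).
\]
By \eqref{eq:swap}, the first of these elements is fixed by $c_i^2$ and the second by $c_{j-1}^2$, as required.

ii) By \eqref{eq:nat3} and \eqref{eq:inf},
\begin{equation}\label{eq:4T}
[t_{12},t_{[13]}+t_{23}]=0=[t_{23},t_{12}+t_{[13]}].
\end{equation}
Thus $t_{12}+t_{[13]}+t_{23}$ commutes with $t_{12}$ and $t_{23}$, hence with $t_{[13]}$. Clearly $[t_{12},t_{34}]=0$. Applying $c_2$ and then $c_3$ gives $[t_{[13]},t_{[24]}]=0$ and $[t_{[14]},t_{23}]=0$. By i), the indices in all these relations can be moved to arbitrary positions with the same relative order.

iii) The first claim is \eqref{eq:4T}. The second follows from the first and \eqref{eq:swap}.
\end{proof}

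\section{Quantization of pre-Cartier categories}\label{sec:assoc}

In this section the associativity constraint is deformed along with the braiding. We use Drinfel'd's theorem on the existence of rational associators \cite{Dr}, with the variables rescaled by $2$. It provides a series $\Phi(a,b)\in\mathbb Q\langle\langle a,b\rangle\rangle$, the exponential of a Lie series without linear term, with the following property. Suppose that $u_{ij}$, for $i<j$, are power series in $\hbar$ without constant term, with coefficients in a $\Bbbk$-algebra, which satisfy the relations of Lemma~\ref{lem:legs}\,ii). Then
\begin{gather}
\Phi(u_{12},u_{23}+u_{24})\Phi(u_{13}+u_{23},u_{34})=\Phi(u_{23},u_{34})\Phi(u_{12}+u_{13},u_{24}+u_{34})\Phi(u_{12},u_{23}),\label{eq:pent}\\
e^{u_{12}+u_{13}}=\Phi(u_{23},u_{13})^{-1}e^{u_{13}}\Phi(u_{12},u_{13})e^{u_{12}}\Phi(u_{12},u_{23})^{-1},\label{eq:hexA}\\
e^{u_{13}+u_{23}}=\Phi(u_{13},u_{12})e^{u_{13}}\Phi(u_{13},u_{23})^{-1}e^{u_{23}}\Phi(u_{12},u_{23}).\label{eq:hexB}
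\end{gather}
Since $\log\Phi$ has no linear term,
\begin{equation}\label{eq:central}
\Phi(a-z,b)=\Phi(a,b)=\Phi(a,b-z)\qquad\text{whenever $z$ commutes with $a$ and $b$.}
\end{equation}
Let $\Mm[[\hbar]]$ be the category with the objects of $\Mm$ and the morphism spaces $\mathrm{Hom}_\Mm(X,Y)[[\hbar]]$.

\begin{theorem}\label{thm:assoc}
Let $(\Mm,\sigma,t)$ be any pre-Cartier category. Then $\Mm[[\hbar]]$ is a braided monoidal category with the tensor product and unit constraints of $\Mm$, and with associativity constraint and braiding
\[
\tilde a=\Phi(\hbar t_{12},\hbar t_{23}),\qquad\tilde\sigma=\sigma\circ\exp(\hbar t).
\]
\end{theorem}

\begin{proof}
Put $u_{ij}=\hbar t_{[ij]}$ and $g=\exp(\hbar t)$. Evaluating \eqref{eq:inf} at $(X,\unit,\unit)$ and $(\unit,\unit,X)$ gives $t_{X,\unit}=0=t_{\unit,X}$, so the triangle axiom holds. The pentagon axiom reads $\partial_3(\tilde a)\partial_1(\tilde a)=(1\ot\tilde a)\partial_2(\tilde a)(\tilde a\ot1)$. By \eqref{eq:inf} this is \eqref{eq:pent}, which applies by Lemma~\ref{lem:legs}\,ii).

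The hexagon axioms are
\[
\tilde a\,\sigma_2\sigma_1\,\partial_2(g)\,\tilde a=\sigma_2\,g_{23}\,\tilde a\,\sigma_1\,g_{12},\qquad
\tilde a^{-1}\sigma_1\sigma_2\,\partial_1(g)\,\tilde a^{-1}=\sigma_1\,g_{12}\,\tilde a^{-1}\sigma_2\,g_{23}.
\]
After moving the braidings to the left and cancelling them, they become
\begin{align}
\partial_2g&=c_1c_2(\tilde a)^{-1}\,c_1(g_{23})\,c_1(\tilde a)\,g_{12}\,\tilde a^{-1},\label{eq:hexC}\\
\partial_1g&=c_2c_1(\tilde a)\,c_2(g_{12})\,c_2(\tilde a)^{-1}\,g_{23}\,\tilde a.\label{eq:hexD}
\end{align}
Without the Cartier condition we have no formula for $c_1(u_{12})$ or $c_2(u_{23})$. We therefore eliminate these elements from $\tilde a$ before conjugating. The element $z=u_{12}+u_{13}+u_{23}$ commutes with its three summands, so \eqref{eq:central} gives
\[
\tilde a=\Phi(-u_{13}-u_{23},u_{23})=\Phi(u_{12},-u_{12}-u_{13}).
\]
Now \eqref{eq:swap} and \eqref{eq:central} yield
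\begin{align*}
c_1(\tilde a)&=\Phi(-u_{23}-u_{13},u_{13})=\Phi(u_{12},u_{13}),&c_2c_1(\tilde a)&=\Phi(u_{13},u_{12}),\\
c_2(\tilde a)&=\Phi(u_{13},-u_{13}-u_{12})=\Phi(u_{13},u_{23}),&c_1c_2(\tilde a)&=\Phi(u_{23},u_{13}).
\end{align*}
Moreover $c_1(g_{23})=c_2(g_{12})=e^{u_{13}}$, $\partial_2g=e^{u_{12}+u_{13}}$ and $\partial_1g=e^{u_{13}+u_{23}}$. Hence \eqref{eq:hexC} and \eqref{eq:hexD} are exactly \eqref{eq:hexA} and \eqref{eq:hexB}.
\end{proof}

The formulas for $\tilde a$ and $\tilde\sigma$ are those of \cite{Dr,Ca,ERSW}; what is new is that no condition on $t$ is needed. For $\Mm={}_H\Mm$, the identities just proved hold in $H^{\ot n}[[\hbar]]$ and give the following.

\begin{corollary}\label{cor:quasi}
For every infinitesimal $\Rr$-matrix $\chi$ of a quasitriangular bialgebra $(H,\Rr)$, the algebra $H[[\hbar]]$ is a topological quasitriangular quasi-bialgebra with the undeformed $\Delta$ and $\varepsilon$, the reassociator $\Phi(\hbar\chi_{12},\hbar\chi_{23})$ and the $\Rr$-matrix $\Rr\exp(\hbar\chi)$.
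\end{corollary}

\section{Quantization of pre-Cartier quasitriangular bialgebras}\label{sec:main}

From now on the monoidal structure stays fixed. By a \textbf{coefficient ring} $(A,\mf)$ we mean either a finite-dimensional commutative local $\Bbbk$-algebra with maximal ideal $\mf$ and residue field $\Bbbk$, or $\Bbbk[[\hbar]]$ with $\mf=(\hbar)$. In the second case tensor products with $A$ are completed, so that $V\ot\mf=\hbar V[[\hbar]]$. We extend $c_i$ and $\partial_i$ $A$-linearly and keep the notation $\beta(x)=[x_{12},x_{23}]$. Lemma~\ref{lem:legs} holds, with the same proof, for elements of $V\ot A$.

\begin{definition}
An \textbf{$A$-deformation} of $\sigma$ is a composite $\sigma\circ g$, with $g\in1+E_2\ot\mf$, which satisfies the hexagon axioms, that is,
\begin{equation}\label{eq:def}
\partial_2g=c_1(g_{23})\,g_{12},\qquad\partial_1g=c_2(g_{12})\,g_{23}.
\end{equation}
\end{definition}

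For $\Mm={}_H\Mm$, the conditions $g\in1+E_2\ot\mf$ and \eqref{eq:def} say precisely that $\Rr g$ is a quasitriangular structure on the $A$-bialgebra $H\ot A$ which is congruent to $\Rr$ modulo $\mf$.

\subsection{The quadratic equation}
The deformations are governed by the relative position of two subspaces of $E_3$, namely
\[
W:=\operatorname{span}\{\beta(t)\mid t\in V\},\qquad U:=\{c_1^2(p_{23})-p_{23}\mid p\in E_2\}.
\]
By polarization, $\beta(x)\in W\ot A$ for all $x\in V\ot A$.

\begin{proposition}\label{prop:cone}
If $x\in V\ot\mf$ and $\beta(x)=0$, then $\sigma\circ\exp(x)$ is an $A$-deformation of $\sigma$. If $W\cap U=0$, then every $A$-deformation has this form, for a unique such $x$.
\end{proposition}

\begin{proof}
The first claim is the argument of \cite{ERSW}. By Lemma~\ref{lem:legs}\,iii), the elements $x_{12},x_{[13]},x_{23}$ commute, so exponentiating \eqref{eq:inf} gives \eqref{eq:def}.

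For the second claim, write $g=\exp(x)$ with a unique $x\in E_2\ot\mf$. We may assume $\mf$ nilpotent, because the case of $\Bbbk[[\hbar]]$ follows from that of its quotients. We show by induction on $r\ge1$ that
\[
x=y+p\qquad\text{with}\qquad y\in V\ot\mf,\quad p\in E_2\ot\mf^r,\quad\beta(y)\in W\ot\mf^r.
\]
For large $r$ this is the assertion. For $r=1$ take $y=0$.

Assume the claim for $r$, and compute modulo $\mf^{r+1}$. By Lemma~\ref{lem:legs}\,iii),
\[
[c_1(x_{23}),x_{12}]\equiv[y_{[13]},y_{12}]=\beta(y),\qquad[c_2(x_{12}),x_{23}]\equiv[y_{[13]},y_{23}]=-\beta(y).
\]
These lie in $E_3\ot\mf^r$, so all longer commutators vanish modulo $\mf^{r+1}$. Take logarithms in \eqref{eq:def}, use the Baker--Campbell--Hausdorff formula, and subtract \eqref{eq:inf} for $y$. We obtain
\begin{equation}\label{eq:p}
\partial_2p\equiv p_{12}+c_1(p_{23})+\tfrac12\beta(y),\qquad\partial_1p\equiv p_{23}+c_2(p_{12})-\tfrac12\beta(y).
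\end{equation}
Apply $c_1$ and $c_1^2$ to the second congruence. By \eqref{eq:nat1}, \eqref{eq:nat2} and Lemma~\ref{lem:legs}\,iii),
\[
\partial_1p\equiv c_1(p_{23})+p_{23}+\tfrac12\beta(y),\qquad\partial_1p\equiv c_1^2(p_{23})+c_1(p_{23})-\tfrac12\beta(y).
\]
Therefore $\beta(y)\equiv c_1^2(p_{23})-p_{23}$. The class of $\beta(y)$ thus lies in $(W\cap U)\ot\mf^r/\mf^{r+1}=0$.

Now \eqref{eq:p} says that the class of $p$ lies in $V\ot\mf^r/\mf^{r+1}$. Lift it to $p'\in V\ot\mf^r$. Then $p-p'\in E_2\ot\mf^{r+1}$ and $\beta(y+p')\equiv\beta(y)\equiv0$, which completes the induction.
\end{proof}

If $\sigma$ is a symmetry, then $U=0$ and the hypothesis is trivially satisfied. In general it may fail, as Section~\ref{sec:dual} shows.

\subsection{The role of the symmetric group}\label{sec:sym}
We now prove a vanishing criterion for elements of $W$. Fix $B\in W$ and an expression $B=\sum_\alpha\lambda_\alpha\beta(t^\alpha)$ with $\lambda_\alpha\in\Bbbk$ and $t^\alpha\in V$. For $i<j<k$ put
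\[
B_{[i,j,k]}:=\sum_\alpha\lambda_\alpha\bigl[t^\alpha_{[ij]},t^\alpha_{[jk]}\bigr]\in E_n,
\]
and extend this notation antisymmetrically to all triples of distinct indices.

\begin{lemma}\label{lem:B}
For all $l$ and all distinct $i,j,k$ we have $c_l(B_{[i,j,k]})=B_{[s_l(i),s_l(j),s_l(k)]}$.
\end{lemma}

\begin{proof}
We may assume $i<j<k$. If $\{l,l+1\}\not\subseteq\{i,j,k\}$, the claim follows from Lemma~\ref{lem:legs}\,i). This case gives
\[
B_{[l,l+1,k]}=c_{k-1}\cdots c_{l+2}(B_{[l,l+1,l+2]}),\qquad B_{[i,l,l+1]}=c_i\cdots c_{l-2}(B_{[l-1,l,l+1]}).
\]
The automorphism $c_l$ commutes with both products of $c$'s. By Lemma~\ref{lem:legs}\,iii), it therefore acts on both elements by $-1$.
\end{proof}

Next we need a braided version of the iterated reduced coproduct in the first argument. For $s\ge0$ and $Y\in E_{1+\ell}$, let $\partial^{(s)}Y\in E_{s+\ell}$ have the components $Y_{X_1\ot\cdots\ot X_s,Z_1,\dots,Z_\ell}$, the empty product being $\unit$. For each $r\ge1$ and each subset $J\subseteq\{1,\dots,r\}$, say with $s$ elements, fix a word $w_J$ in $c_1,\dots,c_{r-1}$ whose underlying permutation carries $\{r-s+1,\dots,r\}$ onto $J$. Define maps $E_{1+\ell}\to E_{r+\ell}$ by
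\begin{equation}\label{eq:delta}
D_J(Y):=w_J\bigl(1^{\ot(r-s)}\ot\partial^{(s)}Y\bigr),\qquad\delta_r:=\sum_{J\subseteq\{1,\dots,r\}}(-1)^{r-|J|}D_J.
\end{equation}

\begin{lemma}\label{lem:delta}
Let $Y=\bigl(\prod_{a=1}^NB_{[1,1+j_a,1+k_a]}\bigr)(1\ot Y')$, where $Y'\in E_\ell$ and $j_a\ne k_a$ lie in $\{1,\dots,\ell\}$. Then
\[
\delta_r(Y)=\sum_f\Bigl(\prod_{a=1}^NB_{[f(a),r+j_a,r+k_a]}\Bigr)(1^{\ot r}\ot Y'),
\]
where $f$ runs over the surjections $\{1,\dots,N\}\to\{1,\dots,r\}$.
\end{lemma}

\begin{proof}
We have $\partial_1c_k=c_{k+1}\partial_1$ for $k\ge2$. Hence \eqref{eq:inf} gives $\partial_1(t_{[1j]})=t_{[1,j+1]}+t_{[2,j+1]}$ for $t\in V$, while $\partial_1(t_{[ij]})=t_{[i+1,j+1]}$ for $i\ge2$. By induction,
\[
\partial^{(s)}(t_{[1,1+j]})=\sum_{i=1}^st_{[i,s+j]}.
\]
This also holds for $s=0$, since $t_{\unit,X}=0$. By Lemma~\ref{lem:legs}\,i) we get $D_J(t_{[1,1+j]})=\sum_{i\in J}t_{[i,r+j]}$.

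The map $D_J$ is an algebra map, and $D_J(1\ot Y'')=1^{\ot r}\ot Y''$ for every $Y''\in E_\ell$. It follows that $D_J(B_{[1,1+j,1+k]})=\sum_{i\in J}B_{[i,r+j,r+k]}$. So $D_J(Y)$ is the sum in the statement, taken over all maps $f\colon\{1,\dots,N\}\to J$. Inclusion--exclusion leaves the surjections onto $\{1,\dots,r\}$.
\end{proof}

In the next proposition, $B^{\ot n}\in E_{3n}$ denotes the product $\prod_{a=1}^nB_{[3a-2,3a-1,3a]}$. Its components are tensor products of components of $B$.

\begin{proposition}\label{prop:power}
Suppose that there is an integer $N\ge2$ such that, for every $\ell$ and every $Y$ in the subalgebra of $E_{1+\ell}$ generated by the $B_{[i,j,k]}$,
\begin{equation}\label{eq:stab}
\delta_r(Y)=0\text{ for all }r>N\quad\Longrightarrow\quad\delta_N(Y)=0.
\end{equation}
Then $B^{\ot n}=0$ for $n=N^3$.
\end{proposition}

\begin{proof}
Define a linear map $\xi\colon\Bbbk\Sym_{3n}\to E_{3n}$ by
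\[
\xi(\pi):=\prod_{a=1}^nB_{[\pi(3a-2),\pi(3a-1),\pi(3a)]}.
\]
By Lemma~\ref{lem:B} we have $\xi(s_l\pi)=c_l\xi(\pi)$, so $\ker\xi$ is a left ideal. The $n$ factors of $\xi(\pi)$ commute with each other: this is clear for $\pi=1$ and is preserved by the $c_l$.

Let $e=\sum_{\rho\in\Sym_N}\rho$, where $\Sym_N$ permutes $\{1,\dots,N\}$. We claim that $\xi(e\pi)=0$ for every $\pi$. Suppose first that two of the indices $1,\dots,N$ occur in the same factor of $\xi(\pi)$, and let $\theta$ be their transposition. Then $\xi(\rho\theta\pi)=-\xi(\rho\pi)$ for all $\rho$, and the claim follows.

Otherwise the indices $1,\dots,N$ occur in $N$ different factors. After reordering the factors, and the indices within them, we have for all $\rho\in\Sym_N$
\[
\xi(\rho\pi)=\pm\Bigl(\prod_{a=1}^NB_{[\rho(a),N+j_a,N+k_a]}\Bigr)(1^{\ot N}\ot Y').
\]
Here $Y'\in E_{3n-N}$ is a product of elements $B_{[i,j,k]}$, and the sign, $Y'$, $j_a$ and $k_a$ do not depend on $\rho$. Form $Y$ as in Lemma~\ref{lem:delta}. That lemma gives $\delta_N(Y)=\pm\xi(e\pi)$ and $\delta_r(Y)=0$ for $r>N$. The claim follows from \eqref{eq:stab}.

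Consequently $\ker\xi$ contains the two-sided ideal generated by $e$. By Schur--Weyl duality, the kernel of the permutation action of $\Bbbk\Sym_{3n}$ on $(\Bbbk^{N-1})^{\ot3n}$ is the two-sided ideal generated by $\sum_{\rho\in\Sym_N}\operatorname{sgn}(\rho)\rho$, see e.g.\ \cite[\S4]{Pr}. This generator is $\omega(e)$, where $\omega$ is the algebra automorphism $\pi\mapsto\operatorname{sgn}(\pi)\pi$.

For $\gamma\in\Sym_n$, let $\hat\gamma\in\Sym_{3n}$ permute the $n$ consecutive blocks of length three according to $\gamma$. Put $b=\sum_\gamma\hat\gamma$. Since three is odd, $\operatorname{sgn}(\hat\gamma)=\operatorname{sgn}(\gamma)$. Thus $\omega(b)$ acts as the antisymmetrizer on the $n$-th tensor power of $(\Bbbk^{N-1})^{\ot3}$, and this is zero because $n>(N-1)^3$. Hence $b$ lies in the ideal generated by $e$, and
\[
0=\xi(b)=n!\,B^{\ot n}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:leg}
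Let $\Mm={}_H\Mm$ and $B\in W$. If $B\in K\ot H\ot H$ for a finite-dimensional subalgebra $K\subseteq H$, then $B=0$.
\end{corollary}

\begin{proof}
By \eqref{eq:delta}, $\delta_r$ is the restriction of $d_r\ot\Id_{H^{\ot\ell}}$ for a linear map $d_r\colon H\to H^{\ot r}$ which does not depend on $\ell$. The subspaces
\[
F_k:=\{h\in K\mid d_r(h)=0\text{ for all }r>k\}
\]
increase with $k$. As $K$ is finite-dimensional, $F_N=F_{N-1}$ for some $N\ge2$.

Every $B_{[i,j,k]}\in E_{1+\ell}$ lies in $K\ot H^{\ot\ell}$. Indeed, if no index equals $1$, its first leg is $1$. Otherwise it is obtained from $B\ot1^{\ot(\ell-2)}$ by maps $c_l$ with $l\ge2$, which do not affect the first leg. So an element $Y$ satisfying the premise of \eqref{eq:stab} lies in $F_N\ot H^{\ot\ell}=F_{N-1}\ot H^{\ot\ell}$, and $\delta_N(Y)=0$. By Proposition~\ref{prop:power}, a tensor power of the vector $B\in H^{\ot3}$ vanishes. Hence $B=0$.
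\end{proof}

\subsection{Quasitriangular structures on formal power series}
For Hopf algebras the following lemma is due to Radford \cite{Ra}. We give a proof because $H$ is not assumed to have an antipode.

\begin{lemma}\label{lem:K}
Let $\Rr=\sum_ia_i\ot b_i$ be a quasitriangular structure on a bialgebra $H$, with both families $(a_i)$ and $(b_i)$ linearly independent. There are elements $a_l'\in H$ with
\begin{equation}\label{eq:skew}
\sum_{j,l}a_ja_l'\ot b_lb_j=1\ot1=\sum_{j,l}a_l'a_j\ot b_jb_l .
\end{equation}
Moreover, $\Rr^{\pm1}\in K\ot K$ for some finite-dimensional subalgebra $K\subseteq H$.
\end{lemma}

\begin{proof}
Let $L$ and $L'$ be the spans of the $a_i$ and of the $b_i$. The equations \eqref{eq:qt} read
\[
\sum_ia_i\ot\Delta(b_i)=\sum_{i,j}a_ia_j\ot b_j\ot b_i,\qquad\sum_i\Delta(a_i)\ot b_i=\sum_{i,j}a_i\ot a_j\ot b_ib_j.
\]
Together with the counit identities for $\Rr$, they show that $L$ and $L'$ are sub-bialgebras. As $L\ot L'$ is finite-dimensional, it contains $\Rr^{-1}$.

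By the second equation, $f\mapsto(f\ot\Id)(\Rr)$ is an algebra isomorphism from $\mathrm{End}_\Bbbk(L)$, with the convolution product, onto $L\ot L'$. Hence $L$ has an antipode $S$. The antipode of a finite-dimensional Hopf algebra is bijective \cite{LS}, so in Sweedler's notation $h_2S^{-1}(h_1)=\varepsilon(h)1=S^{-1}(h_2)h_1$ for $h\in L$. Applied to the second equation, these identities give \eqref{eq:skew} with $a_l'=S^{-1}(a_l)$.

The quantum Yang--Baxter equation reads
\[
\sum_{i,j,k}a_ia_j\ot b_ia_k\ot b_jb_k=\sum_{i,j,k}a_ja_i\ot a_kb_i\ot b_kb_j.
\]
Apply the map $x\ot y\ot z\mapsto\sum_lxa_l'\ot y\ot b_lz$. By \eqref{eq:skew}, the left-hand side becomes $\sum_{i,k}a_i\ot b_ia_k\ot b_k$, while the right-hand side stays in $H\ot LL'\ot H$. Hence $L'L\subseteq LL'$, and $K:=LL'$ is a subalgebra containing $L$ and $L'$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
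Let $(H,\Rr)$ be a quasitriangular bialgebra over a field of characteristic zero, let $V$ be its space of infinitesimal $\Rr$-matrices, and let $(A,\mf)$ be a coefficient ring. Then $x\mapsto\Rr\exp(x)$ is a bijection from
\[
\{x\in V\ot\mf\mid[x_{12},x_{23}]=0\}
\]
onto the set of quasitriangular structures on $H\ot A$ congruent to $\Rr$ modulo $\mf$. In particular, the following are equivalent for $\chi\in V$:
\begin{enumerate}[i)]
\item $H[[\hbar]]$ has a quasitriangular structure of the form $\Rr(1\ot1+\hbar\chi+\mathcal O(\hbar^2))$;
\item $H[\hbar]/(\hbar^3)$ has a quasitriangular structure of this form;
\item $[\chi_{12},\chi_{23}]=0$;
\item $\Rr\exp(\hbar\chi)$ is a quasitriangular structure on $H[[\hbar]]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $K$ as in Lemma~\ref{lem:K} and put $Q=\Rr^\op\Rr$, so that $Q^{\pm1}\in K\ot K$. For $p\in E_2$ we have
\[
c_1^2(p_{23})-p_{23}=Q_{12}^{-1}p_{23}Q_{12}-p_{23}\in K\ot H\ot H.
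\]
By Corollary~\ref{cor:leg} we get $W\cap U=0$, and Proposition~\ref{prop:cone} gives the bijection.

A structure as in ii) is therefore $\Rr\exp(x)$, with $x=\hbar\chi+\hbar^2\chi'$ and $0=[x_{12},x_{23}]=\hbar^2[\chi_{12},\chi_{23}]$ modulo $\hbar^3$. So ii) implies iii). The bijection also shows that iii) implies iv). The implications from iv) to i) and from i) to ii) are trivial.
\end{proof}

\begin{example}
Let $H=U(\mathfrak{sl}_2)$ and $\Rr=1\ot1$. By \cite[Example 2.3]{ABSW}, $V$ is the space of invariant tensors in $\mathfrak{sl}_2\ot\mathfrak{sl}_2$. It is spanned by the Casimir tensor $\Omega$, and $[\Omega_{12},\Omega_{23}]\neq0$. So $1\ot1$ has no non-trivial deformation on $H[[\hbar]]$. This classical example shows that the reassociator in Corollary~\ref{cor:quasi} cannot always be omitted. By Theorem~\ref{thm:main}, it can be avoided only if it already equals $1\ot1\ot1$.
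\end{example}

\begin{example}\label{ex:charp}
The hypothesis on the characteristic is needed. Let $\operatorname{char}\Bbbk=p>0$, let $H$ be the Hopf algebra of functions on $\mathbb Z/p$, and let $\Rr=1\ot1$. The inclusion $x\colon\mathbb Z/p\to\Bbbk$ is primitive, so $\chi=x\ot x$ is a non-zero infinitesimal $\Rr$-matrix, and it satisfies iii). A quasitriangular structure on $H[[\hbar]]$ is a bicharacter of $\mathbb Z/p$ with values in $\Bbbk[[\hbar]]^\times$. The only $p$-th root of unity in $\Bbbk[[\hbar]]$ is $1$, so i) fails.
\end{example}

\section{The finite case}\label{sec:finite}

In this section $(\Mm,\sigma)$ is one of the following:
\begin{enumerate}[a)]
\item the category ${}_H\Mm$ for a finite-dimensional quasitriangular bialgebra $(H,\Rr)$;
\item a braided finite tensor category over an algebraically closed field, in the sense of \cite{EGNO}.
\end{enumerate}
In case b) we use these standard facts: the category is rigid, it has a projective generator and an injective cogenerator, the tensor product is exact, and tensor products of non-zero morphisms are non-zero. A natural transformation between exact functors is determined by its value on a projective generator. In particular, the algebras $E_n$ are finite-dimensional in both cases.

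\subsection{Absence of obstructions}

\begin{theorem}\label{thm:finite}
In cases a) and b), every infinitesimal braiding $t$ satisfies $[t_{12},t_{23}]=0$. For every coefficient ring, $x\mapsto\sigma\circ\exp(x)$ is a bijection from $V\ot\mf$ onto the set of $A$-deformations of $\sigma$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cone} it suffices to show that $W=0$. In case a) this is Corollary~\ref{cor:leg} with $K=H$. In case b), $B^{\ot n}=0$ implies $B=0$, so it suffices to verify \eqref{eq:stab}.

For an object $Z$, let $G(Z)$ be the space of natural transformations $f_X\colon X\to X\ot Z$. It is finite-dimensional. The formulas \eqref{eq:delta} make sense for $f\in G(Z)$. Namely, let $w$ be the braiding isomorphism from $X_1\ot\cdots\ot X_r$ to a permuted product by which $w_J$ conjugates, and let $X'$ be the product of the last $|J|$ factors of its target. Then
\[
D_J(f)_{X_1,\dots,X_r}:=(w^{-1}\ot Z)\circ(\Id\ot f_{X'})\circ w .
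\]
This commutes with composition by morphisms $Z\to Z'$. Put
\[
F_k(Z):=\{f\in G(Z)\mid\delta_r(f)=0\text{ for all }r>k\}.
\]
Let $I$ be an injective cogenerator, and choose $N\ge2$ with $F_N(I)=F_{N-1}(I)$. Any $Z$ embeds in some $I^{\oplus d}$. By exactness of the tensor product, $f$ belongs to $F_k(Z)$ if and only if its $d$ components belong to $F_k(I)$. Hence $F_N(Z)=F_{N-1}(Z)$ for all $Z$.

Now let $Y\in E_{1+\ell}$, fix objects $Z_1,\dots,Z_\ell$, and put $Z=Z_1\ot\cdots\ot Z_\ell$. By rigidity, the family $Y_{X,Z_1,\dots,Z_\ell}$ corresponds to the element
\[
f_X=(Y_{X,Z_1,\dots,Z_\ell}\ot Z^*)\circ(X\ot\mathrm{coev}_Z)
\]
of $G(Z\ot Z^*)$. Under the same adjunction, $\delta_r(Y)_{X_1,\dots,X_r,Z_1,\dots,Z_\ell}$ corresponds to $\delta_r(f)_{X_1,\dots,X_r}$. Thus $F_N(Z\ot Z^*)=F_{N-1}(Z\ot Z^*)$ gives \eqref{eq:stab}.
\end{proof}

\begin{remark}
So the quantizations of a given $t\in V$ are the braidings $\sigma\circ\exp(\hbar t+\hbar^2v)$, with $v\in V[[\hbar]]$ arbitrary and uniquely determined. By \cite{FGS}, $V$ is a direct summand of the second Davydov--Yetter cohomology group of the tensor product functor. In the finite case, quantizations are therefore parametrized by power series of cohomology classes, as envisaged in \cite[Question 2.11]{ABSW}.
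\end{remark}

\subsection{The scheme of braidings}
Assume now that $\Bbbk$ is algebraically closed in case a) as well. We first show that the formal parameter can be dispensed with.

\begin{proposition}\label{prop:nil}
In cases a) and b), every $t\in V$ is nilpotent.
\end{proposition}

\begin{proof}
We claim that if $e\in E_2$ and $c_2(e_{12})\,e_{12}=0$, then $e^2=0$.

In case a), write $e=\sum_pe^p\ot e_p$. The hypothesis says that $e_{13}\Rr_{23}e_{12}=0$, that is, $\sum_{p,q,j}e^pe^q\ot a_je_q\ot e_pb_j=0$. Apply $x\ot y\ot z\mapsto\sum_lx\ot zb_la_l'y$. The second equality of \eqref{eq:skew} gives $\sum_{j,l}b_jb_la_l'a_j=1$, so we obtain $e^2=0$.

In case b), the hypothesis gives
\[
(e_{X,Y}\ot Y)\circ(X\ot\sigma_{Y,Y})\circ(e_{X,Y}\ot Y)=0.
\]
Tensor this with $Y^*$ on the right, precompose with $X\ot Y\ot\mathrm{coev}_Y$, and postcompose with $X\ot Y\ot(\mathrm{ev}_Y\circ\sigma_{Y,Y^*})$. The result is $e_{X,Y}^2=0$, because
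\[
(Y\ot\mathrm{ev}_Y)\circ\sigma_{Y,Y\ot Y^*}\circ(Y\ot\mathrm{coev}_Y)=(Y\ot\mathrm{ev}_Y)\circ(\mathrm{coev}_Y\ot Y)=\Id_Y.
\]
This proves the claim.

Let $\lambda$ be a root of the minimal polynomial of $t$, and let $e\in\Bbbk[t]$ be a non-zero idempotent with $(t-\lambda)e$ nilpotent. By Theorem~\ref{thm:finite} and Lemma~\ref{lem:legs}\,iii), the elements $t_{12}$ and $t_{[13]}=c_2(t_{12})$ commute. Thus $e':=c_2(e_{12})\,e_{12}$ is an idempotent in the commutative algebra they generate, and $e'\neq0$ by the claim. The element
\[
\partial_2(t-2\lambda)\,e'=(t_{12}-\lambda)e'+(t_{[13]}-\lambda)e'
\]
is nilpotent. So $\partial_2(t-2\lambda)$ is not invertible, and neither is $t-2\lambda$. The finite set of roots is therefore stable under $\lambda\mapsto2\lambda$, and must be $\{0\}$.
\end{proof}

The natural transformations $X\ot Y\to Y\ot X$ form a finite-dimensional vector space. The invertible ones form an affine open subscheme, in which the hexagon axioms define a closed subscheme $\Br$, the \textbf{scheme of braidings}. It is affine of finite type and depends only on the monoidal structure. In case a) it is the scheme of quasitriangular structures of $H$.

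\begin{theorem}\label{thm:scheme}
In cases a) and b), the scheme $\Br$ is smooth. For every braiding $\sigma$, with space of infinitesimal braidings $V_\sigma$, the map
\[
V_\sigma\to\Br,\qquad t\mapsto\sigma\circ\exp(t),
\]
is an isomorphism of schemes onto the connected component of $\sigma$. In particular, $\Br$ is a finite disjoint union of affine spaces.
\end{theorem}

\begin{proof}
For a finite-dimensional coefficient ring $A$, Theorem~\ref{thm:finite} identifies the $A$-points of $\Br$ over $\sigma$ with $V_\sigma\ot\mf$, naturally in $A$. So the completed local ring at $\sigma$ is a power series ring in $\dim V_\sigma$ variables. This holds at every closed point. Hence $\Br$ is smooth, and the connected component $C$ of $\sigma$ is integral of dimension $\dim V_\sigma$.

Let $d=\dim E_2$. By Proposition~\ref{prop:nil}, $t^d=0$ for all $t\in V_\sigma$, so $t\mapsto\exp(t)$ is a polynomial map. As $t_{12},t_{[13]},t_{23}$ commute, $\exp(t)$ satisfies \eqref{eq:def}. We thus get a morphism $V_\sigma\to C$.

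This morphism has a left inverse: send $\sigma\circ g$ to $\sum_{i=1}^{d}(-1)^{i-1}(g-1)^i/i$ and apply a linear projection $E_2\to V_\sigma$. A morphism of affine schemes with a left inverse is a closed immersion. Since $C$ is integral of the same dimension as $V_\sigma$, it is an isomorphism.
\end{proof}

\begin{corollary}
Let $H$ be a finite-dimensional bialgebra over an algebraically closed field of characteristic zero. There are finitely many quasitriangular structures $\Rr_1,\dots,\Rr_m$ such that every quasitriangular structure equals $\Rr_i\exp(\chi)$ for a unique $i$ and a unique infinitesimal $\Rr_i$-matrix $\chi$. In particular, $H$ has finitely many quasitriangular structures if and only if none of them has a non-zero infinitesimal $\Rr$-matrix.
\end{corollary}

\begin{example}
The quasitriangular structures of $E(n)$ are parametrized by $n\times n$ matrices \cite{PVO}, and each has an $n^2$-dimensional space of infinitesimal $\Rr$-matrices \cite{BRS}. By Theorem~\ref{thm:scheme}, both the affine parameter space and the agreement of the two dimensions are general phenomena.
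\end{example}

\section{The dual picture}\label{sec:dual}

Braidings and infinitesimal braidings on the comodules over a bialgebra correspond to universal $\Rr$-forms and infinitesimal $\Rr$-forms, see \cite[Theorem 3.2]{ABSW}. Theorem~\ref{thm:assoc} applies to all of them, and Section~\ref{sec:finite} applies to finite-dimensional coquasitriangular bialgebras by duality. Theorem~\ref{thm:main}, however, uses through Lemma~\ref{lem:K} that $\Rr$ is a finite sum of tensors. Its dual is false.

\begin{proposition}\label{prop:dual}
There is a commutative coquasitriangular Hopf algebra whose braided category $(\Mm,\sigma)$ of finite-dimensional comodules has a $\Bbbk[[\hbar]]$-deformation $\sigma\circ(1+\hbar t+\mathcal O(\hbar^2))$ with $[t_{12},t_{23}]\ne0$.
\end{proposition}

\begin{proof}
Let $P$ be the vector space with basis $v_0,v_1,v_2$, equipped with the symmetric bilinear form for which $v=\sum_i\lambda_iv_i$ has $\langle v,v\rangle=\lambda_1^2-\lambda_0\lambda_2$. Let $\mathfrak g$ be the $12$-dimensional two-step nilpotent Lie algebra spanned by central elements $z_1,z_2,z_3$ and elements $x_1(v),x_2(v),x_3(v)$, depending linearly on $v\in P$, with
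\[
[x_i(v),x_j(w)]=\langle v,w\rangle\sum_k\epsilon_{ijk}z_k.
\]
Here $\epsilon_{ijk}$ is the totally antisymmetric symbol. Take the Hopf algebra of regular functions on the corresponding unipotent group. Then $\Mm$ is the category of finite-dimensional $\mathfrak g$-modules with nilpotent action.

Put $\Omega(v):=\sum_i\bigl(x_i(v)\ot z_i+z_i\ot x_i(v)\bigr)$. The adjoint action of $x_j(w)$ sends it to $\langle v,w\rangle\sum_{i,k}\epsilon_{jik}(z_k\ot z_i+z_i\ot z_k)=0$. Thus $\Omega(v)$ is invariant, and is an infinitesimal braiding for the flip $\tau$. It acts nilpotently on the tensor product of any two objects. Since the $z_i$ are central,
\begin{align*}
[\Omega(v),\Omega(w)]&=\langle v,w\rangle\sum_{i,j,k}\epsilon_{ijk}(z_k\ot z_iz_j+z_iz_j\ot z_k)=0,\\
[\Omega(v)_{12},\Omega(w)_{23}]&=\langle v,w\rangle\,\varphi,\qquad\text{where }\varphi:=\sum_{i,j,k}\epsilon_{ijk}\,z_i\ot z_k\ot z_j.
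\end{align*}
If $\langle v,v\rangle=0$, then $\Omega(v)_{12},\Omega(v)_{13},\Omega(v)_{23}$ commute, so $\tau\circ\exp\Omega(v)$ satisfies the hexagon axioms. This applies to $v_0$ and, over $\Bbbk[[\hbar]]$, to $v_0+\hbar v_1+\hbar^2v_2$. Hence $\sigma:=\tau\circ\exp\Omega(v_0)$ is a braiding, and
\[
\tau\circ\exp\Omega(v_0+\hbar v_1+\hbar^2v_2)=\sigma\circ\exp\bigl(\hbar\Omega(v_1)+\hbar^2\Omega(v_2)\bigr)
\]
is a deformation of it with $t=\Omega(v_1)$. Finally, $[t_{12},t_{23}]=\langle v_1,v_1\rangle\varphi=\varphi$, which is non-zero on the third tensor power of a faithful representation.
\end{proof}

For infinite-dimensional coquasitriangular bialgebras, the vanishing of $[t_{12},t_{23}]$ is thus sufficient, but not necessary, for a quantization with undeformed associativity constraint. We do not give an exact criterion in that setting.

\end{document}
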